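\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Stabilized surfaces in 4-manifolds and their mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hirose proved that a diffeomorphism of a cubic curve with trivial handles extends over $\CP$ exactly when it preserves the Rokhlin form. We find all characteristic surfaces in simply connected 4-manifolds, orientable or not, for which the same conclusion holds. One handle is always enough, and the condition is that every orientation preserving loop on the surface has a push-off which is null-homotopic in the complement. In an arbitrary oriented 4-manifold, we determine the stabilized surfaces all of whose mapping classes extend, and the orientable surfaces whose extendable classes have finite index after many stabilizations.
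\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A trivial handle on a surface in a 4-manifold can be moved away and brought back so that the surface returns with a new parametrization. Here are two such motions.

In the first, the handle stays in a ball. A plane with a standard handle can be placed in $\R^4$ so that it is invariant under a rotation of order four. Performing this rotation exchanges the meridian and the longitude of the handle.

In the second, one foot of the handle is dragged around a loop on the surface, and the tube trails behind along a push-off of the loop. Arcs do not knot in dimension four. So, if the push-off is null-homotopic in the complement of the surface, the tube can be pulled back to its original position.

We shall see that these two motions of a single handle account for all extendable mapping classes of a large class of surfaces, however they are knotted.

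\medskip

Throughout, $M$ is a connected oriented smooth 4-manifold, which may be non-compact or have boundary, and $F$ is a closed connected surface smoothly embedded in its interior. The mapping class group $\M_F$ consists of the isotopy classes of diffeomorphisms of $F$, orientation preserving if $F$ is orientable. A class is \emph{extendable} if it is induced by an orientation preserving diffeomorphism of $M$. The extendable classes form a group $\E(M,F)$, and those induced by ambient isotopies form a subgroup $\E_0(M,F)$. The surface is \emph{flexible} if $\E(M,F)=\M_F$. Homology has coefficients in $\Z_2$ unless others are shown, and $F$ is \emph{characteristic} if $F\cdot x=x\cdot x$ for all $x\in H_2(M)$. We write $\Sigma_h$ for the boundary of a handlebody of genus $h$ in $S^4$, and $T_c$ for a Dehn twist about $c$.

Montesinos \cite{Mo} for $h=1$, and Hirose \cite{H1} for $h\ge2$, showed that $\E(S^4,\Sigma_h)$ is the stabilizer of the Rokhlin form. Hirose \cite{H3} also proved an analogue for a standard non-orientable surface of each genus in $S^4$. Let $K_d$ be a non-singular plane curve of degree $d$. The main theorem of \cite{H2} (Theorem 5.1 there) says that $\E(\CP,K_3\#\Sigma_h)$ is the stabilizer of the Rokhlin form for $h\ge1$. The closest result to ours is its extension by Lehman \cite[Theorem B]{L}: the group $\E(\CP,K_d\#\Sigma_1)$ is this stabilizer for odd $d$, and the whole mapping class group for even $d$. Both proofs use Hopf bands in a fiber surface of a torus link. Hirose and Yasuhara \cite{HY} made surfaces in simply connected manifolds flexible by changing both the manifold and the homology class. Lehman and Lewis \cite{LL} obtained flexibility results for sufficiently ample curves, with homeomorphisms in place of diffeomorphisms. In the other direction, Baykur and Sunukjian \cite{BS} found surfaces with simply connected complement whose extendable classes all act on integral homology by $\pm1$.

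In this paper $M$ and $F$ are arbitrary, and we study $\E(M,F\#\Sigma_h)$ for $h\ge1$. The answer is governed by a group $Q(F)$ which, for orientable $F$, is the peripheral subgroup modulo the meridian. In \S\ref{sec:prelim} we define it and construct the two motions. In \S\ref{sec:sum} we state the results. Theorem \ref{thm:main} says that Hirose's formula holds for a characteristic surface if and only if $Q(F)=1$, and it determines when $F\#\Sigma_h$ is flexible. Theorem \ref{thm:finite} gives the formula up to bounded index when $F$ is orientable, $Q(F)$ is finite and the genus is large. In \S\ref{sec:gen} we find generators for the stabilizer of a quadratic form. The two theorems are proved in \S\ref{sec:proof} and \S\ref{sec:finite}.

\section{Preliminary: Motions of a trivial handle}\label{sec:prelim}

Let $\nu$ be a closed tubular neighborhood of $F$. Put $Y=\partial\nu$ and $E=M\setminus\operatorname{int}\nu$. Let $\Delta$ be a fiber of $\nu$, and let $\mu\in\pi_1(E)$ be the class of $\partial\Delta$. The \emph{peripheral subgroup} $P$ is the image of $\pi_1(Y)$ in $\pi_1(E)$. It contains $\langle\mu\rangle$ as a normal subgroup, and there is a surjection
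\[
\rho_F\colon\pi_1(F)\longrightarrow P/\langle\mu\rangle .
\]
Its kernel $N_F$ consists of the loops having a push-off which is null-homotopic in $M\setminus F$. Extendable classes preserve $N_F$. We define $Q(F)$ to be the image under $\rho_F$ of the group of orientation preserving loops. For example, $Q(F)=1$ if $\mu$ generates $\pi_1(E)$, or if $F$ is a sphere.

A map $(D^2,S^1)\to(E,\partial\Delta)$, capped off in $\Delta$, represents a class in $H_2(M)$. We call these classes \emph{meridional}. We say that $F$ is \emph{weakly characteristic} if $F\cdot x=x\cdot x$ for every meridional class $x$.

For the rest of this section let $S=F\#\Sigma_1$. This surface differs from $F$ only in a small ball $B\subset\nu$, and $T=S\cap B$ is a one-holed torus. It is obtained from $F$ by surgery along a standard 1-handle $\eta\colon[0,1]\times D^2\to B$. Let $m=\eta(\{\frac12\}\times S^1)$, and let $l\subset T$ be the standard longitude, which crosses $m$ once.

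\begin{lem}\label{lem:stab}
The surfaces $S$ and $F$ have the same peripheral subgroup and the same meridional classes, and $\rho_S$ is the composite of $\pi_1(S)\to\pi_1(\nu)=\pi_1(F)$ with $\rho_F$. Thus $Q(S)=Q(F)$, and $S$ is weakly characteristic if and only if $F$ is.
\end{lem}

\begin{proof}
The fundamental groups of $B\setminus S$, $B\setminus F$ and $\partial B\setminus F$ are infinite cyclic, generated by a meridian. The assertions about $P$ and $\rho_S$ follow from van Kampen's theorem. Take $\Delta$ away from $B$. A disk in $E$ misses $B$, so a meridional class of $F$ is meridional for $S$. Conversely, since $B\setminus F\simeq S^1$, the identity of $\partial B\setminus S$ extends to a map $B\setminus S\to B\setminus F$. This map converts disks in $M\setminus S$ into disks in $M\setminus F$ without changing their homotopy classes in $M$.
\end{proof}

The first motion is known; compare \cite{Mo}.

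\begin{prop}\label{prop:r}
The group $\E_0(M,S)$ contains a class $r$, supported in $T$, which exchanges the unoriented curves $m$ and $l$.
\end{prop}

\begin{proof}
Regard $\Sigma_1$ as $\{|z|=|w|,\ t=0\}\subset S^4\subset\mathbb{C}^2\times\R$. The rotation $\omega(z,w,t)=(\bar w,z,-t)$ fixes $p=(1,1,0)/\sqrt2$ and acts on $\Sigma_1$ as a quarter turn, exchanging its two circle factors. Flatten $\Sigma_1$ equivariantly near $p$ and remove a small round ball about $p$. We get a model of $(B,T)$ in which $T$ agrees with $\R^2\times0$ near $\partial B$ and $\omega$ acts as an element of $SO(2)\times SO(2)$. Join the identity to $\omega$ in this group, and damp the isotopy out radially in a collar of $\partial B$. Its final map preserves $T$ and induces $r$.
\end{proof}

Let $c$ be a two-sided non-separating simple closed curve on a surface $R$. Cut $R$ along $c$ and cap off with two disks, the \emph{feet}, to obtain a surface $R_c$. A diffeomorphism of $R$ which preserves $c$ and is the identity near $\partial R$ induces a mapping class of $R_c$ relative to the boundary. If this class is trivial, we call the diffeomorphism a \emph{$c$-slide}. The $c$-slides form a group containing $T_c$. Note that $S_m=F$.

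To realize slides we use the usual description of 1-handles; compare Boyle \cite{Bo}. By a \emph{handle} we mean an embedding $\eta'\colon[0,1]\times D^2\to M$ which agrees with $\eta$ on $\{0,1\}\times D^2$, is normal to $F$ there, and otherwise misses $F$. It defines an embedding $e_{\eta'}\colon S\to M$, equal to $\eta'\eta^{-1}$ on the tube $\eta([0,1]\times S^1)$ and to the inclusion elsewhere, with corners rounded. The \emph{core} of $\eta'$ is the arc $\eta'(\cdot,0)$. The factor $D^2$ gives a \emph{framing} of the core, that is, a normal 2-frame $(v_1,v_2)$ with prescribed values at the ends. By shrinking $D^2$ and using the uniqueness of tubular neighborhoods, one turns a deformation of framed cores into an isotopy of the embeddings $e_{\eta'}$. We need two facts.
\begin{enumerate}
\item[(a)] Consider a homotopy between cores, through paths with fixed ends which are normal to $F$ there and otherwise miss $F$. Since $\dim M=4$, it is generically an isotopy. It is then covered by a deformation of any given framing.
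\item[(b)] The space of orthonormal 2-frames in $\R^3$ is $SO(3)$. Hence the core $\kappa$ of $\eta$ has two framings up to homotopy, and they differ by a full rotation of $(v_1,v_2)$ in its own plane. The corresponding embeddings are the inclusion $e_\eta$ and $e_\eta T_m^{-1}$.
\end{enumerate}

\begin{prop}\label{prop:slide}
Let $u$ be an $m$-slide of $S$ with $u(l)\in N_S$. Then $u$ or $uT_m$ belongs to $\E_0(M,S)$.
\end{prop}

\begin{proof}
After an isotopy, $u$ acts on the tube $[0,1]\times S^1$ by an isometry. It then extends to a self-map $\bar u$ of $F\cup\operatorname{im}\eta$, and $\bar u|_F$ is a diffeomorphism isotopic to the identity. Choose an isotopy of $M$, preserving $F$ and $\nu$, from the identity to a map $\Phi$ with $\Phi|_F=\bar u|_F$. Then $\eta'=\Phi^{-1}\bar u\eta$ is a handle contained in $\nu$, and $e_{\eta'}=\Phi^{-1}e_\eta u$ is isotopic to $e_\eta u$.

Let $\kappa'$ be the core of $\eta'$. The curve $l$ runs once along the tube and is null-homotopic in $\nu$. So $\kappa'\kappa^{-1}$ is freely homotopic in $\nu$ to $e_{\eta'}(l)$, and hence to $u(l)$. By Lemma \ref{lem:stab} it represents an element of $N_F$. Push $\kappa$ and $\kappa'$ radially into $Y$, turning the end directions of $\kappa'$ so that the two paths have the same ends. They then differ in $\pi_1(E)$ by a power of $\mu$. We remove this power by rotating the initial direction of $\kappa'$ around $F$. Thus there is a homotopy from $\kappa'$ to $\kappa$ as in (a). By (b), $e_\eta u$ is isotopic to $e_\eta$ or to $e_\eta T_m^{-1}$. The isotopy extension theorem finishes the proof.
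\end{proof}

\begin{prop}\label{prop:twist}
If $F$ is not weakly characteristic, then $T_m\in\E_0(M,S)$.
\end{prop}

\begin{proof}
Take $\Delta$ over $\kappa(0)$, and choose a disk in $(E,\partial\Delta)$ whose class $x$ satisfies $F\cdot x\ne x\cdot x$. We may base the disk at the point of $\partial\Delta$ in the direction of $\kappa$. View it as a loop of paths from $\partial\Delta$ to this point, and concatenate these paths with $\kappa$. By (a) we obtain a loop of cores $\kappa_s$, with $\kappa_0=\kappa_1=\kappa$, which sweeps out a sphere of class $x$. The final direction of $\kappa_s$ is constant, and the initial direction winds some number $n$ of times in the normal plane of $F$. Then $F\cdot x\equiv n\pmod2$.

Carry the framing of $\kappa$ around the loop, and suppose that it returns to its own homotopy class. Then $\dot\kappa_s$, $v_1$, $v_2$ and the orientation of $M$ trivialize $TM$ over the cylinder $S^1\times[0,1]$. This trivialization is constant on one boundary circle and makes $n$ full turns in a plane on the other. It follows that $x\cdot x=\langle w_2(M),x\rangle\equiv n$, a contradiction. So the framing changes, and (b) shows that $e_\eta$ is isotopic to $e_\eta T_m^{-1}$.
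\end{proof}

\section{Connected sum of an arbitrary surface and a trivial surface}\label{sec:sum}

A \emph{quadratic form} on a closed surface $F$ is a map $q\colon H_1(F)\to\Z_4$ such that
\begin{equation}\label{eq:quad}
q(x+y)=q(x)+q(y)+2\,x\cdot y .
\end{equation}
It satisfies $q(x)\equiv x\cdot x\pmod 2$, so on an orientable surface it is twice a $\Z_2$-valued form. We denote its stabilizer by $\M_F[q]$.

Suppose that $M$ is simply connected and $F$ is characteristic. For a simple closed curve $c\subset F$, choose a generically immersed disk $D$ bounded by $c$ and normal to $F$ along $c$. Let $n(D)$ be the number of half twists of a neighborhood of $c$ in $F$, measured against the normal framing of $D$. Then
\[
q_F([c])=n(D)+2\,\#(\operatorname{int}D\cap F)\pmod 4
\]
defines a quadratic form, which we call the \emph{Rokhlin form}. For non-orientable surfaces it is due to Guillou and Marin \cite{GM}; see \cite{Ma}. Its construction does not use compactness of $M$. It is preserved by orientation preserving diffeomorphisms of $M$ which preserve $F$.

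A weakly characteristic surface has a form on a covering.

\begin{lem}\label{lem:cover}
Suppose that $N_F$ has finite index, and let $\hat F\to F$ be the corresponding covering. Then $\hat F$ embeds in a simply connected oriented 4-manifold $\hat M$ with the following properties.
\begin{enumerate}
\item $\hat F$ is characteristic in $\hat M$ if and only if $F$ is weakly characteristic.
\item Every lift to $\hat F$ of an extendable diffeomorphism of $F$, and in particular every deck transformation, extends to an orientation preserving diffeomorphism of $\hat M$.
\item If $\mu$ generates $\pi_1(E)$, then $(\hat M,\hat F)=(M,F)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\hat E\to E$ be the covering with group $\langle\mu\rangle$. The component $\hat Y$ of the preimage of $Y$ through the base point is the pull-back of $Y$ to $\hat F$. Glue the pull-back $\hat\nu$ of $\nu$ to $\hat E$ along $\hat Y$, and call the result $\hat M$. It is simply connected by van Kampen's theorem, it immerses in $M$, and (3) is clear.

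The pair $(\hat E,\partial\Delta)$ is 1-connected. By the relative Hurewicz theorem, each class in $H_2(\hat E,\partial\Delta;\Z)$ is represented by a disk. The simply connected manifold $\hat M$ is obtained from $\hat E\cup\Delta$ by attaching cells of dimension at least 3. Hence every class in $H_2(\hat M)$ is meridional. Disks in $(\hat E,\partial\Delta)$ project to disks in $(E,\partial\Delta)$, and every disk of the latter kind lifts. Projection preserves the value of $w_2$ on the capped disk. It also preserves the intersection number with the surface, which is the degree of the boundary on $\partial\Delta$. This proves (1).

For (2), take an extension to $M$ which is a bundle map on $\nu$. The given lift to $\hat F$ determines a lift to $\hat\nu$. Since a fiber of $\hat Y$ generates $\pi_1(\hat E)$, the lifting criterion extends it over $\hat E$.
\end{proof}

When $F$ is weakly characteristic and $N_F$ has finite index, we write $\hat q_F$ for the Rokhlin form of $\hat F\subset\hat M$.

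\begin{lem}\label{lem:values}
Let $S=F\#\Sigma_1$. If $q_S$ is defined, then it vanishes on $m$ and $l$ and equals $2$ on $T_m(l)$. If $\hat q_S$ is defined, then it takes these same values on all lifts of the three curves. In either case $T_m\notin\E(M,S)$.
\end{lem}

\begin{proof}
The disk $D=\eta(\{\frac12\}\times D^2)$ has $n(D)=0$, and its interior misses $S$. It lifts to $\hat M$ along each lift of $m$. This gives the value on $m$, and Proposition \ref{prop:r} gives the value on $l$. The covering $\hat S\to S$ is trivial over $T$, so the value on $T_m(l)$ follows from \eqref{eq:quad}. The last assertion follows from the invariance of the forms.
\end{proof}

We can now state the main theorem. The surface $F$ need not be orientable.

\begin{thm}\label{thm:main}
Let $h\ge1$ and $S=F\#\Sigma_h$.
\begin{enumerate}
\item Suppose that $M$ is simply connected and $F$ is characteristic. Then
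\[
\E(M,S)=\M_S[q_S]\quad\text{if and only if}\quad Q(F)=1 .
\]
\item For any $M$, we have $\E(M,S)=\M_S$ if and only if $Q(F)=1$ and $F$ is not weakly characteristic.
\item For any $M$, suppose that $F$ is weakly characteristic and $N_F=\pi_1(F)$; for orientable $F$ the latter condition means $Q(F)=1$. Then $\hat S=S$ and $\E(M,S)=\M_S[\hat q_S]$.
\end{enumerate}
Whenever one of these three formulas for $\E(M,S)$ holds, $\E(M,S)=\E_0(M,S)$.
\end{thm}

\begin{cor}\label{cor:abelian}
Let $M$ be simply connected and let $\pi_1(M\setminus F)$ be abelian. For every $h\ge1$, the group $\E(M,F\#\Sigma_h)$ is the stabilizer of the Rokhlin form if $F$ is characteristic, and the whole mapping class group otherwise.
\end{cor}

\begin{proof}
The group $\pi_1(E)$ is abelian and normally generated by $\mu$, so it is generated by $\mu$. Apply Lemma \ref{lem:cover} and Theorem \ref{thm:main}.
\end{proof}

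By Nori's theorem \cite[Proposition 3.27]{Nori}, the corollary applies to every smooth connected curve of positive self-intersection on a simply connected smooth projective surface. For plane curves it gives the theorems of Hirose and Lehman. It also applies to the surfaces of \cite[Theorem A]{BS}, which show that it is false for $h=0$.

\begin{rem}
Even for simply connected $M$, the word ``weakly'' cannot be dropped from (2). Let $X$ be a homology 4-sphere whose fundamental group is normally generated by an element of infinite order, such as the spin of the $+1$-surgery on the figure eight knot. Spin surgery on this element gives a simply connected spin manifold $M$. Let $F$ be the belt sphere. Since $H_1(E)=0$, we have $[F]\ne0$ in $H_2(M)$, so $F$ is not characteristic. But $\mu$ has infinite order, so $F\cdot x=0=x\cdot x$ for all meridional $x$. Hence no $F\#\Sigma_h$ is flexible.
\end{rem}

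Next let $S$ be orientable with $Q(S)$ finite. Let $\A(M,S)$ be the group of mapping classes which lift to $\hat S$ and whose lifts, if $S$ is weakly characteristic, preserve $\hat q_S$. It has finite index in $\M_S$, and it contains $\E(M,S)$ by Lemma \ref{lem:cover}. For a stabilized surface with $Q=1$, Theorem \ref{thm:main} says that the two groups are equal.

\begin{thm}\label{thm:finite}
Let $F$ be orientable, $h\ge1$ and $S=F\#\Sigma_h$.
\begin{enumerate}
\item If $Q(F)$ is infinite, then $\E(M,S)$ has infinite index in $\M_S$.
\item For each $n$ there are numbers $g_0$ and $C$, independent of $M$, $F$ and $h$, such that
\[
[\A(M,S):\E_0(M,S)]\le C
\]
whenever $|Q(F)|=n$ and $S$ has genus at least $g_0$.
\end{enumerate}
In particular, $\E(M,F\#\Sigma_h)$ has finite index for all large $h$ if and only if $Q(F)$ is finite.
\end{thm}

We do not know whether the genus assumption in (2) is needed when $n>1$.

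\section{A set of generators for the stabilizer of a quadratic form}\label{sec:gen}

This section concerns abstract surfaces. By a \emph{form} we mean either a quadratic form or the map $w_1\colon x\mapsto x\cdot x\in\Z_2$. The latter satisfies \eqref{eq:quad} in $\Z_2$, and its stabilizer is the whole mapping class group.

Let $S$ be a closed connected surface, $T\subset S$ a one-holed torus, and $m,l\subset T$ simple closed curves crossing once. Let $q$ be a form with $q(m)=q(l)=0$. Let $r$ be a diffeomorphism supported in $T$ which exchanges $m$ and $l$; it preserves $q$.

\begin{thm}\label{thm:gen}
The group $\M_S[q]$ is generated by $r$ and the $m$-slides which preserve $q$.
\end{thm}

Other generating sets for such groups are given in \cite{H1,H2,Ha,Now}; we do not use them. We prove a relative version by cutting along arcs. Let $R\subset S$ be a compact connected subsurface which contains $T$ in its interior and whose complement is non-empty and connected. Let $D(R)$ be the group of diffeomorphisms of $S$ which are supported in $\operatorname{int}R$ and preserve $q$. Let $G(R)$ be the subgroup generated by $r$, the $m$-slides of $R$ which preserve $q$, and the diffeomorphisms isotopic to the identity with support in $\operatorname{int}R$.

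\begin{prop}\label{prop:rel}
$G(R)=D(R)$.
\end{prop}

Every class in $\M_S$ has a representative fixing a given disk pointwise, so this implies Theorem \ref{thm:gen}. We call the images of $m$ under $G(R)$ \emph{good curves}. Step 1 produces good curves. Step 2 finds one which meets a given arc at most once. Step 3 is the induction. We use three elementary facts, in the first two of which $c$ is a non-separating simple closed curve with $q(c)=0$.
\begin{enumerate}
\item[(F1)] If $d$ is two-sided and crosses $c$ once, then $q$ vanishes on $[d]$ or on $[d]+[c]=[T_c(d)]$. This follows from \eqref{eq:quad}.
\item[(F2)] A $c$-slide $u$ preserves $q$ as soon as $q(ux)=q(x)$ for one class $x$ with $x\cdot c=1$. Indeed, $q|_{c^\perp}$ descends to $c^\perp/\langle c\rangle=H_1(S_c)$, on which $u$ acts trivially, and $c^\perp$ and $x$ span $H_1(S)$.
\item[(F3)] Suppose that a generically immersed compact 1-manifold has connected image and at most two end points. Then its double points can be smoothed to give a single embedded circle or arc in the same mod 2 class. Indeed, at each double point one of the two smoothings leaves the image connected.
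\end{enumerate}

\subsection{Step 1: Moving curves and arcs by slides}

\begin{lem}\label{lem:move}
\begin{enumerate}
\item A simple closed curve $d\subset\operatorname{int}R$ with $q(d)=0$ which crosses a good curve exactly once is good.
\item If $c$ is good and $c\sqcup c'$ bounds a two-holed projective plane in $\operatorname{int}R$, then $c'$ is good.
\item Let $\alpha,\beta$ be properly embedded arcs in $R$ which agree near their ends and each cross $m$ exactly once. Close them up to curves $\bar\alpha,\bar\beta$ by the same arc outside $R$. If $q(\bar\alpha)=q(\bar\beta)$, then an element of $G(R)$ takes $\alpha$ to $\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that the good curve is $m$. As $d$ is two-sided, regular neighborhoods $L$ of $m\cup l$ and $L'$ of $m\cup d$ are both one-holed tori. Choose a diffeomorphism $f\colon L\to L'$ with $f(m)=m$ and $f(l)=d$. It induces a diffeomorphism between the disks $L_m$ and $L'_m$ in the connected surface $R_m$. If $R_m$ is orientable, we make this map orientation preserving by composing $f$, if necessary, with a reflection of $L$ preserving $m$ and $l$. By the disk theorem it extends to a diffeomorphism of $R_m$ isotopic to the identity relative to the boundary. So $f$ extends to an $m$-slide $u$ of $R$. By (F2), $u$ preserves $q$, and $d=ur(m)$ is good.

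(2) Let $Z$ be the two-holed projective plane. Since $c$ does not separate $R$, an arc outside $Z$ joins $c$ to $c'$ in $R$. Complete it by an arc in $Z$ to a two-sided curve $d$, which is possible because $Z$ is non-orientable. By (F1) we may assume $q(d)=0$. Also $[c']=[c]$, so $q(c')=0$. Now apply (1) twice.

(3) Let $L,L'$ be regular neighborhoods of $m\cup\alpha$ and $m\cup\beta$. The curves $\bar\alpha,\bar\beta$ are both one-sided or both two-sided. So there is a diffeomorphism $f\colon L\to L'$, equal to the identity near $\partial R$, with $f(m)=m$ and $f(\alpha)=\beta$. Each of $L_m,L'_m$ consists of two disks, each meeting $\partial R$ in an interval. By the uniqueness of collars, the induced map $L_m\to L'_m$ extends to a diffeomorphism of $R_m$ isotopic to the identity relative to the boundary. Thus $f$ extends to an $m$-slide, which preserves $q$ by (F2).
\end{proof}

\subsection{Step 2: Reducing intersections}

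The next proof is a surgery argument in the manner of Lickorish \cite{Li}, arranged so that all the curves remain good.

\begin{lem}\label{lem:reduce}
For every properly embedded non-separating arc $\beta\subset R$, some good curve meets $\beta$ transversely in at most one point.
\end{lem}

\begin{proof}
Let $c$ be a good curve transverse to $\beta$ with $k=|c\cap\beta|$ minimal, and suppose that $k\ge2$. Consider the linear map
\[
\lambda\colon H_1(R)\to\Z_2,\qquad\lambda(x)=x\cdot x+c\cdot x .
\]
We have $\lambda(c)=0$. Also $\lambda\ne0$, since some two-sided curve crosses $c$ once. For a path $\delta$ with ends on $c$, define $\lambda(\delta)$ by closing $\delta$ up along $c$. This is additive under concatenation.

Let $\delta$ be an embedded arc meeting $c$ exactly in its ends, with $\lambda(\delta)=1$. Its ends divide $c$ into arcs $c_1,c_2$. There are two possibilities.
\begin{enumerate}
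\item[(I)] The arc $\delta$ joins opposite sides of $c$. Then each $\delta\cup c_i$ is two-sided and is isotopic to a curve crossing $c$ once. One of them is good, by (F1) and Lemma \ref{lem:move}(1).
\item[(II)] Both ends of $\delta$ are on the same side of $c$. Then $\delta\cup c_1$ is one-sided, and a neighborhood of $c\cup\delta$ is a two-holed projective plane. Band surgery on $c$ along $\delta$ gives a single curve $c_\delta$ homologous to $c$. It is good by Lemma \ref{lem:move}(2).
\end{enumerate}
We call a subarc of $\beta$ between consecutive points of $c\cap\beta$ a \emph{segment}, a component of $c\setminus\beta$ an \emph{edge}, and a component of $R\setminus(c\cup\beta)$ a \emph{region}. An \emph{odd path} in a region $A$ is a path with $\lambda=1$ whose interior lies in $A$ and whose ends lie on edges. The following claims hold for every good curve realizing the minimum $k$.

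\smallskip
\emph{Claim 1. Every segment has $\lambda=0$.}
Otherwise take $\delta$ to be a segment with $\lambda=1$. In case (I), pushing $\delta$ off $\beta$ leaves at most $(k-2)+1$ intersections of $\delta\cup c_i$ with $\beta$. In case (II), $c_\delta$ meets $\beta$ in $k-2$ points. Both contradict minimality.

\smallskip
\emph{Claim 2. A region adjacent to two different edges contains no odd path.}
Suppose that it contains an odd path $\delta$. If both ends are on one edge, join the midpoint of $\delta$ to another edge within the region. This expresses $\delta$, up to homotopy, as a product of two paths, one of which is odd. So we may assume that the ends are on different edges. By (F3) we may also assume that $\delta$ is embedded. Now both $c_1$ and $c_2$ meet $\beta$. In case (I), each $\delta\cup c_i$ therefore meets $\beta$ in fewer than $k$ points, which is impossible. In case (II), $c_\delta$ meets $\beta$ in the same $k$ points as $c$. Some segment $\gamma$ joins $c_1$ to $c_2$. Closing $\gamma$ up along $c_\delta$ uses exactly one of the two parallel copies of $\delta$. The resulting loop has $\lambda=\lambda(\gamma)+\lambda(\delta)=1$, contrary to Claim 1 for $c_\delta$.

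\smallskip
Take a loop based on $c$ with $\lambda=1$. Drag each of its crossings with $\beta$ along $\beta$ to a point of $c$. The loop becomes a product of paths in $c$ and paths through regions, so some region $A$ contains an odd path. By Claim 2, $A$ is adjacent to just one edge $e$. Let $A'$ be the region on the other side of $e$. Since $R\setminus\beta$ is connected and there are $k\ge2$ edges, $A'$ is adjacent to a second edge. In particular $A'\ne A$. Hence the odd path, closed up along $e$, can be pushed into $A$, where it is a one-sided loop. So $A$ contains a M\"obius band.

Push $e$ across this M\"obius band to obtain a curve $c'$. It is good by Lemma \ref{lem:move}(2), and it meets $\beta$ in $k$ points. The region of $c'$ containing $A'$ is non-orientable, so it contains an odd path. It is also adjacent to two different edges. This contradicts Claim 2 for $c'$.
\end{proof}

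\begin{lem}\label{lem:once}
Let $\beta\subset R$ be a properly embedded arc such that
\begin{equation}\label{eq:dual}
x\cdot x=0\ \text{ and }\ x\cdot\beta=1\quad\text{for some }x\in H_1(R).
\end{equation}
Then some good curve crosses $\beta$ exactly once.
\end{lem}

\begin{proof}
The arc $\beta$ is non-separating. By Lemma \ref{lem:reduce} we may assume that a good curve $c$ misses it. Intersection with $c$ and intersection with $\beta$ are both non-zero on $\ker w_1\subset H_1(R)$. So some $x\in\ker w_1$ has $x\cdot c=x\cdot\beta=1$. Represent $x$ by an immersed closed 1-manifold. By surgery along subarcs of $c$ and $\beta$, make it cross each of them exactly once. Every component of $R\setminus(c\cup\beta)$ is adjacent to $c$, so finger moves within these components make the image connected. By (F3) we get a two-sided simple closed curve $d$ crossing each of $c,\beta$ once. Then $d$ or $T_c(d)$ is the required curve, by (F1) and Lemma \ref{lem:move}(1).
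\end{proof}

\subsection{Step 3: The induction}

\begin{proof}[Proof of Proposition \ref{prop:rel}]
Let $\phi\in D(R)$, and let $\alpha$ be an arc satisfying \eqref{eq:dual}. Then $\phi(\alpha)$ satisfies it too. By Lemma \ref{lem:once}, each of these arcs is carried by an element of $G(R)$ to an arc crossing $m$ once. Lemma \ref{lem:move}(3) applies to the two images, since all our maps preserve $q$ and are the identity outside $R$. Consequently:
\begin{equation}\label{eq:cut}
\text{there is $f\in G(R)$ such that $f\phi$ is the identity near $\alpha$.}
\end{equation}
We now use induction on $\dim H_1(R_m)$.

Suppose that $R_m$ is a disk, so that $R$ is a one-holed torus. Take $\alpha$ disjoint from $m$ and crossing $l$ once. The map $f\phi$ of \eqref{eq:cut} is isotopic to a power of $T_m$, and it preserves $q$. So it lies in $G(R)$.

Suppose that $R_m$ is neither a disk nor a M\"obius band. Write it as a disk containing $T_m$ with bands attached; here $T_m$ denotes the disk obtained from $T$ by surgery on $m$. Either there is one band, which is untwisted, or there are at least two. The cocores define distinct non-zero functionals on $H_1(R_m)$. So the functional of some cocore $\alpha$ differs from $w_1$, and this arc satisfies \eqref{eq:dual}. Let $R'$ be $R$ with a thin neighborhood of $\alpha$ removed. It is connected, contains $T$, and has connected complement. By \eqref{eq:cut} and induction, $f\phi\in D(R')=G(R')\subset G(R)$.

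Finally suppose that $R_m$ is a M\"obius band. Choose an arc $\alpha\subset R\setminus T$ which cuts $R$ into a one-holed torus $R'$. Two-sided curves meet $\alpha$, and hence also $\phi(\alpha)$, an even number of times. By Lemma \ref{lem:reduce}, some good curve $c=f(m)$, with $f\in G(R)$, misses $\phi(\alpha)$. Then $\phi^{-1}(c)$ is a non-separating curve in $R'$ on which $q$ vanishes. Choose a diffeomorphism $f'$ supported in $R'$ with $f'(m)=\phi^{-1}(c)$. By (F1) we can arrange that $q(f'(l))=0$, so that $f'\in D(R')=G(R')$. The map $f^{-1}\phi f'$ preserves $m$ and $q$. It is an $m$-slide, because the mapping class group of the M\"obius band relative to its boundary is trivial \cite{Ep}. Hence $\phi\in G(R)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:stab} we may replace $F$ by $F\#\Sigma_{h-1}$. So from now on $S=F\#\Sigma_1$, with the notation of \S\ref{sec:prelim}. We begin with the obstruction.

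\begin{prop}\label{prop:index}
Let $q$ be a form on $S$ with $q(m)=q(l)=0$. Then the index of $\E(M,S)\cap\M_S[q]$ in $\M_S[q]$ is at least $|Q(F)|$.
\end{prop}

\begin{proof}
For an orientation preserving loop $\gamma\in\pi_1(F)$, drag one foot of the handle around $\gamma$. This gives an $m$-slide $u_\gamma$. By (F1) and (F2), it preserves $q$ after composition with a twist about $m$, if necessary. On
\[
\pi_1(S)/\langle\!\langle m\rangle\!\rangle=\pi_1(F)*\langle l\rangle
\]
the map $u_\gamma$ fixes $\pi_1(F)$ and sends $l$ to $l\gamma$. The homomorphism $\rho_S$ factors through this group, equals $\rho_F$ on the first factor, and kills $l$. So, for $\gamma'\in\pi_1(F)$, the element $l\gamma'^{-1}$ lies in $u_\gamma^{-1}(N_S)$ exactly when $\rho_F(\gamma')=\rho_F(\gamma)$. Thus the orbit of $N_S$ under $\M_S[q]$ has at least $|Q(F)|$ elements, whereas $\E(M,S)$ fixes $N_S$.
\end{proof}

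Taking $q=q_S$, which is allowed by Lemma \ref{lem:values}, we obtain the ``only if'' part of (1). Taking $q=w_1$, we see that if $S$ is flexible then $Q(F)=1$. In that case $N_S$ has index at most two, and Lemma \ref{lem:values} shows that $F$ is not weakly characteristic. This is the ``only if'' part of (2).

Now assume that $Q(F)=1$. For every $m$-slide $u$ the curve $u(l)$ is two-sided, so it lies in $N_S$. By Proposition \ref{prop:slide}, $u$ or $uT_m$ belongs to $\E_0(M,S)$. Also $r\in\E_0(M,S)$ by Proposition \ref{prop:r}.

If $F$ is not weakly characteristic, Proposition \ref{prop:twist} then shows that $\E_0(M,S)$ contains all $m$-slides. Theorem \ref{thm:gen} with $q=w_1$ gives $\E_0(M,S)=\M_S$, which completes (2).

In the situation of (1) put $q=q_S$, and in that of (3) put $q=\hat q_S$. Then $\E(M,S)\subset\M_S[q]$. By Lemma \ref{lem:values}, $q(m)=q(l)=0$ and the twist $T_m$ does not preserve $q$. If an $m$-slide $u$ preserves $q$, then $uT_m$ is not extendable, and so $u\in\E_0(M,S)$. Theorem \ref{thm:gen} now gives
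\[
\M_S[q]\subset\E_0(M,S)\subset\E(M,S)\subset\M_S[q].
\]
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

Part (1) is Proposition \ref{prop:index} with $q=w_1$. For part (2), let $S$ be oriented and let $Q=Q(S)$ be finite.

Write $US$ for the unit tangent bundle, and $\vec c$ for the tangent lift of a curve $c$. By Johnson \cite{J}, quadratic forms $q$ on an oriented surface correspond naturally to homomorphisms $s\colon\pi_1(US)\to\Z_2$ which are non-trivial on the fiber. A simple closed curve has $q(c)=0$ exactly when $s(\vec c)$ is non-trivial.

If $S$ is weakly characteristic, let $\tilde N$ be the kernel of the homomorphism $\pi_1(U\hat S)\to\Z_2$ given by $\hat q_S$. Otherwise let $\tilde N=\pi_1(U\hat S)$. By Lemma \ref{lem:cover}(2), $\tilde N$ is normal in $\pi_1(US)$. Its stabilizer in $\M_S$ is $\A(M,S)$. Put $\Lambda=\pi_1(US)/\tilde N$. The class $z\in\Lambda$ of the fiber is central, $z^2=1$, and $\Lambda/\langle z\rangle=Q$.

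A \emph{marked surface} is a compact connected oriented surface $W$ with one boundary component, based on the boundary, with a homomorphism $\sigma\colon\pi_1(UW)\to\Lambda$ sending both the fiber and the tangent lift of $\partial W$ to $z$. Equivalently, $\sigma$ can be written as $s\tau$, where $s\colon\pi_1(UW)\to\langle z\rangle$ comes from a quadratic form and $\tau\colon\pi_1(W)\to\Lambda$ kills $\partial W$. A boundary connected sum $W\natural W'$ of marked surfaces is marked. We write $\rho\colon\pi_1(W)\to Q$ for the homomorphism induced by $\sigma$. We write $\Gamma(W)$ for the stabilizer of $\sigma$ in the mapping class group of $W$ relative to $\partial W$. It has finite index, so it is finitely generated. For $z=1$ these are among the groups studied by Putman \cite{P2}.

Suppose that $\rho$ is trivial on a subsurface with one boundary component. There $\sigma$ is given by a form, which we take to be $w_1=0$ if $z=1$. A diffeomorphism supported in the subsurface preserves $\sigma$ exactly when it preserves this form.

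A simple closed curve $c$ is \emph{null} if $\sigma(\vec c)=z$. A \emph{null handle} is a one-holed torus $T\subset W$ with a chosen pair of null curves $m,l$ crossing once. Let $K(T)$ be the group generated by those elements of $\Gamma(W)$ which are $m$-slides or are supported in $T$. By Proposition \ref{prop:rel}, it is generated by $r$ and the $m$-slides in $\Gamma(W)$. Put $k=2|Q|^2$.

\subsection{Step 1: All null handles are equivalent}

The first lemma uses the pigeonhole argument of Dunfield and Thurston \cite[\S6]{DT}.

\begin{lem}\label{lem:pigeon}
Every subsurface of $W$ of genus $k$ with one boundary component contains a null handle.
\end{lem}

\begin{proof}
Let $n=|Q|$. Take standard generators $a_1,b_1,\dots,a_n,b_n$ for a subsurface of genus $n$, oriented so that the products $a_i\cdots a_j$ and $b_i\cdots b_j$ are simple. Two of $1,a_1,a_1a_2,\dots,a_1\cdots a_n$ have the same image in $Q$. So some non-separating simple curve $a_i\cdots a_j$ lies in $\ker\rho$. Inside a subsurface of genus $n^2$ we can therefore choose a subsurface of genus $n$ with all $a_i\in\ker\rho$. The same argument then gives a curve $b_i\cdots b_j\in\ker\rho$, which crosses $a_j$ once. So $\rho$ is trivial on a one-holed torus. In genus $k$ we find two disjoint such tori, and joining them by a band gives a subsurface of genus two on which $\rho$ is trivial. Every form in genus two vanishes on some pair of simple curves crossing once.
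\end{proof}

\begin{lem}\label{lem:normal}
If $W$ has genus $g\ge2k+1$, then $K(T)$ is independent of the null handle $T$. It is normal in $\Gamma(W)$ and transitive on isotopy classes of null handles.
\end{lem}

\begin{proof}
Two disjoint null handles $T,T'$ lie in a subsurface $R$ of genus two with one boundary component on which $\rho$ is trivial. A diffeomorphism supported in $R$ exchanges them together with their chosen curves, and it preserves the form on $R$. By Proposition \ref{prop:rel}, applied in $R$ capped off by a disk, it lies in $K(T)$. Thus $T'$ is in the $K(T)$-orbit of $T$, and $K(T')=K(T)$.

It remains to join any two null handles by a sequence in which consecutive terms are disjoint. Consider the graph of isotopy classes of subsurfaces of genus $k$ with one boundary component, with edges given by disjointness. It is connected, by the following standard argument (compare \cite{P1}). The mapping class group of $W$ is transitive on vertices. It is generated by the twists about a chain $c_1,\dots,c_{2g}$ and about one boundary curve of a neighborhood of $c_1\cup c_2\cup c_3$ \cite[Chapter 4]{FM}. Neighborhoods of the first $2k$ and of the last $2k$ curves of the chain are adjacent vertices. As $g\ge2k+1$, each generator fixes one of these two vertices, and connectedness follows.

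Now enlarge the two given null handles to vertices and join these by a path of positive length. Choose a null handle in each intermediate vertex by Lemma \ref{lem:pigeon}. This gives the required sequence. Normality holds because $\Gamma(W)$ permutes the null handles.
\end{proof}

For such $W$ we write $K(W)=K(T)$ and $\Omega(W)=\Gamma(W)/K(W)$. Extension by the identity induces homomorphisms $\Omega(W)\to\Omega(W\natural W')$.

\subsection{Step 2: The quotient is finite}

In this step $W$ has genus at least $2k+1$ and $\rho$ is onto. Let $W_j$ be the boundary connected sum of $W$ with $j$ null handles.

\begin{lem}\label{lem:onto}
Let $Z$ be a boundary connected sum of $j$ marked one-holed tori, each containing a non-separating null curve. Then $W\natural Z$ is isomorphic to $W_j$, and $\Omega(W)\to\Omega(W\natural Z)$ is onto. The map $\Omega(W)\to\Omega(Z\natural W)$ is also onto.
\end{lem}

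\begin{proof}
By induction and symmetry it suffices to treat $X=W\natural Z$ with $j=1$. Let $m\subset Z$ be the null curve, and let $l\subset Z$ cross it once. Since $\rho$ is onto on $W$, dragging one foot around a suitable loop gives an $m$-slide $u$ with $\rho(u(l))=1$, as in Proposition \ref{prop:index}. By (F1) we may assume that $u(l)$ is null. Because $m$ is null, $\sigma$ induces a marking of $X_m$, and $X_m$ is identified with $W$ as a marked surface. As $u$ is trivial on $X_m$, the markings $\sigma u_*$ and $\sigma$ agree on $W$. Hence $u$ is an isomorphism $W_1\to X$, and $m$ belongs to the null handle $u(Z)$.

Let $\phi\in\Gamma(X)$. By Lemma \ref{lem:normal}, after multiplication by an element of $K(X)$ it preserves $m$. It then induces an element $\phi'$ of $\Gamma(X_m)=\Gamma(W)$. The product $\phi\phi'^{-1}$ is an $m$-slide in $\Gamma(X)$, so it lies in $K(X)$.
\end{proof}

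We need the two-dimensional case of a theorem of Galatius and Randal-Williams. Let $\theta\colon\mathcal{B}\to BO(2)$ be a map with $\mathcal{B}$ path connected, and let $MT\theta$ be the Thom spectrum of the negative of the plane bundle classified by $\theta$. A $\theta$-structure on a one-holed torus is \emph{admissible} if there are two annuli, with cores crossing once, on each of which it extends over $\R^2$ for some orientation preserving embedding of the annulus in $\R^2$.

\begin{thm}[{\cite[Theorem 1.5]{GRW}}]\label{thm:grw}
Consider the moduli space of connected surfaces with a fixed non-empty boundary and a $\theta$-structure, fixed on the boundary, whose map to $\mathcal{B}$ is onto on $\pi_1$. If it is non-empty, then its homotopy colimit under repeated addition of admissible one-holed tori maps to $\Omega^\infty MT\theta$ by an integral homology equivalence.
\end{thm}

\begin{lem}\label{lem:finite}
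The group $\Omega(W_j)$ is finite for large $j$, and its order does not increase with $j$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:onto}, the maps $\Omega(W_j)\to\Omega(W_{j+1})$ are onto. We show that these groups are eventually abelian. Write $\sigma=s\tau$. Let $\overline W$ be the mirror image of $W$, marked by the same quadratic form and the same $\tau$. The sum $\overline W\natural W$ is the boundary of the handlebody $W\times[0,1]$ with a disk removed. The homomorphism $\tau$ extends over the handlebody. The quadratic form vanishes on its meridians, since their classes have the shape $(x,x)$. So the meridians are null, and $\overline W\natural W$ is a surface $Z$ as in Lemma \ref{lem:onto}. The same is true of $W\natural\overline W$. Therefore $X=W\natural\overline W\natural W$ is isomorphic to some $W_j$, and the groups $\Gamma(W)$ of its first and third summands both map onto $\Omega(X)$. These two groups commute, so $\Omega(X)$ is abelian.

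Next let $\mathcal{G}=(\Lambda\times\R)/\langle(z,2\pi)\rangle$. It maps onto $SO(2)$ with kernel $\Lambda$. Its identity component is a central circle, and $\pi_0\mathcal{G}=Q$. Let $\theta\colon B\mathcal{G}\to BO(2)$ be the induced map. A $\theta$-structure on an oriented surface amounts to a principal $\Lambda$-covering of its unit tangent bundle with monodromy $z$ around the fiber. Fix on $\partial W_j$ the structure which extends over a disk. The space of $\theta$-structures on $W_j$ relative to the boundary is then homotopy discrete, and its components are the markings. The components of the diffeomorphism group relative to the boundary are contractible. So the component of the moduli space containing $W_j$ is $B\Gamma(W_j)$. Null handles are admissible, and Theorem \ref{thm:grw} gives
\[
\varinjlim_j H_1(\Gamma(W_j);\mathbb{Q})=\pi_1(MT\theta)\otimes\mathbb{Q}=H_3(B\mathcal{G};\mathbb{Q})=0 .
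\]
Thus, for large $j$, each member of a finite generating set of $\Gamma(W)$ has finite order in $H_1(\Gamma(W_j);\Z)$. Their images generate the abelian group $\Omega(W_j)$, which is therefore finite.
\end{proof}

\subsection{Step 3: Conclusion}

Let $W$ be $S$ with a disk removed away from the trivial handle, marked by the quotient map $\pi_1(US)\to\Lambda$. Suppose that its genus $g$ is at least $2k+1$. By Lemma \ref{lem:pigeon} we can split off null handles one at a time. This gives $W\cong V_{g-2k-1}$ for a marked surface $V$ of genus $2k+1$ on which $\rho$ is onto. For $|Q|=n$ there are only finitely many triples $(\Lambda,z,V)$ up to isomorphism. By Lemma \ref{lem:finite}, there are $g_0$ and $C'$, depending only on $n$, such that $|\Omega(W)|\le C'$ when $g\ge g_0$.

The trivial handle $T$ of \S\ref{sec:prelim} is a null handle, by Lemmas \ref{lem:stab} and \ref{lem:values}. Let $u\in\Gamma(W)$ be an $m$-slide. Then $u(l)\in N_S$, so $u$ or $uT_m$ lies in $\E_0(M,S)$ by Proposition \ref{prop:slide}. If $F$ is not weakly characteristic, then $u\in\E_0(M,S)$ by Proposition \ref{prop:twist}. Otherwise $u\in\A(M,S)$, while $T_m\notin\A(M,S)$ by Lemma \ref{lem:values}; so again $u\in\E_0(M,S)$. Together with Proposition \ref{prop:r}, this shows that $K(W)=K(T)$ maps into $\E_0(M,S)$.

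Finally, the preimage of $\A(M,S)$ in the mapping class group of $W$ acts on $\Lambda$ with kernel $\Gamma(W)$. Hence, for $g\ge g_0$,
\[
[\A(M,S):\E_0(M,S)]\le|\operatorname{Aut}\Lambda|\cdot|\Omega(W)|\le(2n)!\,C' .
\]
This completes the proof of Theorem \ref{thm:finite}. \qed

\end{document}
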